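\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\title{Maximum likelihood in entropic covariance models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

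\begin{abstract}
An entropic covariance model restricts a transformation $g(\Sigma)$ of a covariance matrix to an affine space of dimension $d$. For most links $g$ the Gaussian likelihood is not concave, which has led to convex substitutes whose accuracy depends on the condition number. We show that the likelihood itself can be used. If $g$ is operator monotone, as are the identity, the negative inverse and the logarithm, then $n\ge Cd$ observations suffice for the maximum likelihood estimator to be unique and to have Kullback--Leibler loss $O(d/n)$. The constants do not depend on the link, the size of the matrix or its eigenvalues. Among power links, operator monotonicity is also necessary. For linear covariance models we prove that, with high probability, the likelihood has a single stationary point once $n\ge Cd$, and that damped Fisher scoring finds it in polynomial time. This threshold is optimal up to the constant. For the matrix logarithm, spurious maxima can persist as $n\to\infty$. We nevertheless compute the global maximizer in polynomial time when $n\ge Cd\log^2\kappa$, where $\kappa$ bounds the spectra of the covariance matrix and its inverse.
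\end{abstract}

\section{Introduction}

A structured covariance matrix is commonly modelled by making some transformation of it linear in the parameters. Anderson \cite{And70,And73} used the matrix itself, Dempster \cite{Dem} its inverse, and Chiu, Leonard and Tsui \cite{CLT} its logarithm. Zwiernik \cite{Z} placed these choices in one family, the entropic covariance models. They consist of the $m\times m$ positive definite matrices $\Sigma$ for which $g(\Sigma)$ lies in a given affine space of dimension $d$.

The main obstacle in these models is the Gaussian likelihood. It is concave for the inverse link, but already for the identity link it can have several local maxima \cite{CDR,STZ}. The remedy proposed in \cite{Z} is to minimize a Bregman divergence instead. That problem is convex, and the error is of order $\sqrt{d/n}$ up to a logarithm. However, the estimator is in general not efficient, and the constants depend on the extreme eigenvalues of the true covariance matrix. Example~\ref{ex:ls} shows that this dependence is real.

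\medskip
\noindent\textbf{Main goals of this paper:} We return to the maximum likelihood estimator (MLE) and ask two questions.
\begin{enumerate}
\item[(i)] How many observations does it need, when $m$ and the condition number are arbitrary?
\item[(ii)] Can it be found, although the likelihood is not concave?
\end{enumerate}
In the answers below, $C$ is an absolute constant, and $m$ may be much larger than $n$.

\medskip
\noindent\textbf{Accuracy of the MLE:} For every operator monotone link, $n\ge Cd$ observations suffice. With high probability the MLE is unique, has Kullback--Leibler loss $O(d/n)$, and agrees with the efficient linear statistic up to a second-order term (Theorem~\ref{th:main}). For power links this gives a dichotomy. The result holds for $\Sigma^p$ with $0<|p|\le1$. For $|p|>1$, no estimator attains a small loss with any sample size that depends only on $d$, even for $d=2$ (Theorem~\ref{th:converse}).

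\medskip
\noindent\textbf{Finding the MLE:} In every linear covariance model with $n\ge Cd$, the likelihood equations have exactly one positive definite solution with probability at least $1-e^{-cn}$ (Theorem~\ref{th:unimodal}). Anderson's scoring algorithm, with an explicit step size, then converges to the MLE from any starting point (Theorem~\ref{th:scoring}). With $n<d$ the likelihood can be almost surely unbounded. For the logarithm the likelihood need not be unimodal, even in the population. There we give a cutting-plane method that finds the global maximizer in polynomial time, at a cost of two logarithms of the condition number in the sample size (Theorem~\ref{th:cut}).

\medskip
\noindent\textbf{Relation to earlier work:} The closest result on linear covariance models is due to Zwiernik, Uhler and Richards \cite{ZUR}. They show that the likelihood is concave on the region $\Sigma\prec2S_n$, where $S_n$ is the sample covariance matrix, and that this region contains the truth when $n$ is a large multiple of $m$. The region is empty for $n<m$, and their result does not exclude other stationary points. Busbib and Wiesel \cite{BW} prove that the Toeplitz likelihood has no spurious stationary points in the population, and obtain convergence when $S_n$ is close enough to the truth. The number of complex critical points grows with $m$ even for $d=2$ \cite{CMR}. General landscape theorems such as \cite{MBM} need a bounded parameter set and smoothness constants, which here would depend on the condition number. Bounds free of the condition number are available when some form of convexity is present, as for self-concordant losses \cite{OB} and Kronecker models \cite{FORW}. Our interest is in the links where it is absent.

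We borrow several ideas. The link between operator monotonicity and self-concordance appears in \cite{FT}. Bounding likelihood ratios by Hellinger affinities and metric entropy is classical; see \cite{WS}. The covering bound in Section~\ref{sec:linear} uses a rank argument in the style of \cite{Alon}. Estimation through variational inequalities is developed in \cite{JN}, and cutting planes for nonconvex problems with a star-shaped structure in \cite{LV,AFSZ}.

\medskip
Section~\ref{sec:defs} fixes notation. Section~\ref{sec:geom} shows that operator monotone links have uniformly bounded curvature, and Section~\ref{sec:stat} draws the statistical consequences. Section~\ref{sec:linear} treats linear covariance models, Section~\ref{sec:num} gives the algorithms, and Section~\ref{sec:disc} lists what remains open. Two proofs are deferred to the appendix.

\section{Preliminaries and definitions}\label{sec:defs}

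We write $\S^m$ for the symmetric $m\times m$ matrices and $\S^m_+$ for the positive definite ones. The inner product is $\<A,B\>=\tr(AB)$, the Frobenius norm is $\|\cdot\|_F$, and the operator norm is $\|\cdot\|$. The letters $c,C$ denote positive absolute constants, and $c_r,C_r$ depend only on $r$. Their values may change from line to line.

\subsection{Links and models}

\begin{defn}
Let $g:(0,\infty)\to\R$ be smooth with $g'>0$. Let $\cL\subseteq\S^m$ be an affine space of dimension $d\ge1$, parallel to the linear space $\cL_0$. The entropic covariance model with link $g$ is
\[
\cM=\{\Sigma\in\S^m_+:\ g(\Sigma)\in\cL\}.
\]
\end{defn}

This is the model of \cite{Z} generated by $F(\Sigma)=\tr\phi(\Sigma)$ with $\phi'=g$. The link is \emph{operator monotone} if $A\preceq B$ implies $g(A)\preceq g(B)$ for positive definite matrices of every size. By L\"owner's theorem \cite[Section V.4]{Bha97}, this holds exactly when
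\begin{equation}\label{eq:loewner}
g(x)=\alpha+\beta x+\int_{[0,\infty)}\Big(\frac{s}{1+s^2}-\frac1{x+s}\Big)\,d\mu(s)
\end{equation}
with $\beta\ge0$ and a measure $\mu$ that integrates $(1+s^2)^{-1}$. The divided differences of $g$ are then
\begin{equation}\label{eq:dd}
g[x,y]=\frac{g(x)-g(y)}{x-y}=\beta+\int\frac{d\mu(s)}{(x+s)(y+s)},\qquad g[x,x]=g'(x).
\end{equation}
The standard examples from \cite{Z} are
\[
\textbf{(A)}\ -\Sigma^{-1},\qquad \textbf{(B)}\ \Sigma,\qquad \textbf{(C)}\ \log\Sigma,\qquad \textbf{(D)}\ -\Sigma^{-2}.
\]
The first three are operator monotone, and so is the link $\Sigma-\Sigma^{-1}$ proposed there. The power link $\operatorname{sign}(p)x^p$ is operator monotone exactly when $0<|p|\le1$, so (D) is not. Outside Theorem~\ref{th:converse}, $g$ is always operator monotone.

\subsection{The likelihood}

Let $X_1,\dots,X_n$ be independent $N(0,\Sigma_0)$ vectors with $\Sigma_0\in\cM$, and let $S_n=\frac1n\sum_iX_iX_i^\top$. Put
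\[
W=\Sigma_0^{-1/2}S_n\Sigma_0^{-1/2}-I,\qquad R=R(\Sigma)=\Sigma_0^{1/2}\Sigma^{-1}\Sigma_0^{1/2},
\]
and denote the eigenvalues of $R$ by $r_1,\dots,r_m$. The Kullback--Leibler divergence of $N(0,\Sigma_0)$ from $N(0,\Sigma)$ satisfies $2\KL(\Sigma_0,\Sigma)=\tr R-m-\log\det R$. The MLE minimizes over $\cM$ the function
\begin{equation}\label{eq:f}
f(\Sigma)=\tr\big((\Sigma^{-1}-\Sigma_0^{-1})S_n\big)-\log\det R=2\KL(\Sigma_0,\Sigma)+\<R-I,W\>,
\end{equation}
which is $-2/n$ times the log-likelihood ratio against $\Sigma_0$.

We also use $\varrho(\Sigma,\Sigma')=\|\log(\Sigma^{-1/2}\Sigma'\Sigma^{-1/2})\|_F$. It is the geodesic distance of the Riemannian metric $\|\Sigma^{-1/2}\dot\Sigma\,\Sigma^{-1/2}\|_F$, and it is invariant under congruence and inversion \cite[Chapter 6]{Bha07}. We abbreviate $\varrho(\Sigma)=\varrho(\Sigma_0,\Sigma)=(\sum_i\log^2r_i)^{1/2}$.

\begin{ex}[B]\label{ex:ls}
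Let $\Sigma_0=\diag(\theta_1,\theta_2,\theta_1+\theta_2)$, so that $d=2$. The Bregman estimator of \cite{Z} is least squares, and it gives $\widehat\theta_1=\frac13(2S_{11}-S_{22}+S_{33})$, where $S_{ij}$ are the entries of $S_n$. For every fixed $n$, the probability that $\widehat\theta_1<0$ tends to $1/2$ as $\theta_2/\theta_1\to\infty$. Thus no sample size works uniformly over this model for the Bregman estimator. By Theorem~\ref{th:main}, a constant one does for the MLE.
\end{ex}

\subsection{Uniform deviation bounds}

Let $\eta(u)=\sqrt{u/n}+u/n$. The tail bound for Gaussian chaos \cite[Example 2.12]{BLM} gives, for fixed $B\in\S^m$ and $u>0$,
\begin{equation}\label{eq:tail}
\P\big(|\<B,W\>|>2\|B\|_F\,\eta(u)\big)\le2e^{-u}.
\end{equation}
In particular, $\tr(I+W)\le2m$ with probability at least $1-2e^{-cn}$.

Give $\R\times\S^m$ the norm $|a|+\|B\|_F$. For $A\ge2$ and $D\ge1$, say that a set $T\subset\R\times\S^m$ has \emph{type} $(A,D)$ if, for every $0<\epsilon\le1$, it is covered by at most $(A/\epsilon)^D$ sets of diameter at most $\epsilon$. The next lemma is a routine chaining argument, given in Appendix~\ref{app:chain}.

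\begin{lem}\label{lem:chain}
Let $T$ have type $(A,D)$.
\begin{enumerate}
\item[(i)] For $u>0$, with probability at least $1-e^{-u}$,
\[
\sup_T|\<B,W\>|\le C\big(1+\sup_T\|B\|_F\big)\,\eta(D\log A+u).
\]
\item[(ii)] Let $n\ge D$ and $w\ge1/A$. If $\P(a+\<B,W\>\le w)\le\pi$ for every $(a,B)\in T$, then
\[
\P\Big(\inf_T\big(a+\<B,W\>\big)\le w/2\Big)\le A^{CD}\pi+A^{-n}.
\]
\end{enumerate}
\end{lem}

\section{The geometry of operator monotone links}\label{sec:geom}

Fix $\Sigma\in\S^m_+$ with eigenvalues $\sigma_i$. In an eigenbasis of $\Sigma$, the derivative $Dg_\Sigma$ of the matrix function $g$ multiplies the $(i,j)$ entry by $g[\sigma_i,\sigma_j]$. Define
\[
\Lambda_\Sigma H=\Sigma^{-1/2}(Dg_\Sigma)^{-1}(H)\,\Sigma^{-1/2},\qquad \|H\|_\Sigma=\|\Lambda_\Sigma H\|_F .
\]
Then $\frac n2\|H\|_\Sigma^2$ is the Fisher information for the parameter $g(\Sigma)$ in the direction $H$. The following lemma says that in these units the link is close to linear on a ball of fixed radius, however ill-conditioned $\Sigma$ is. Put
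\[
\Phi(\delta)=\Lambda_\Sigma\Big(g\big(\Sigma^{1/2}(I+\delta)\Sigma^{1/2}\big)-g(\Sigma)\Big).
\]

\begin{lem}\label{lem:chart}
The map $\Phi$ extends holomorphically to the complex symmetric matrices with $\|\delta\|_F<1$, and
\begin{equation}\label{eq:DPhi}
\|D\Phi(\delta)-\id\|\le(1-\|\delta\|_F)^{-2}-1 ,
\end{equation}
where the operator norm is taken with respect to $\|\cdot\|_F$. On the complex ball $\|z\|_F<1/12$ there is a holomorphic map $\Psi$, real for real $z$, with $\Phi(\Psi(z))=z$, $\|\Psi(z)\|_F\le2\|z\|_F$ and $D\Psi(0)=\id$.
\end{lem}

\begin{proof}
Work in an eigenbasis of $\Sigma$ and expand the resolvents in \eqref{eq:loewner} in Neumann series. This gives $\Phi(\delta)=\delta+\sum_{k\ge2}T_k(\delta)$, where
\[
T_k(\delta)_{ij}=(-1)^{k-1}\sum_{l_1,\dots,l_{k-1}}\omega_{i,l_1,\dots,l_{k-1},j}\ \delta_{il_1}\delta_{l_1l_2}\cdots\delta_{l_{k-1}j}
\]
and
\[
\omega_{i,l_1,\dots,l_{k-1},j}=\frac1{g[\sigma_i,\sigma_j]}\int\prod_{h=1}^{k-1}\frac{\sigma_{l_h}}{\sigma_{l_h}+s}\ \frac{d\mu(s)}{(\sigma_i+s)(\sigma_j+s)} .
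\]
By \eqref{eq:dd}, every coefficient $\omega$ lies in $[0,1]$. So the $k$-linear map that defines $T_k$ is bounded entrywise by the matrix product of the entrywise absolute values of its arguments. Its Frobenius norm is therefore at most the product of their Frobenius norms. Hence the series converges for $\|\delta\|_F<1$, and $\|DT_k(\delta)\|\le k\|\delta\|_F^{k-1}$. Summing over $k$ gives \eqref{eq:DPhi}.

The right side of \eqref{eq:DPhi} is below $1/2$ when $\|\delta\|_F\le1/6$. For $\|z\|_F<1/12$, the map $\delta\mapsto z+\delta-\Phi(\delta)$ is thus a $\frac12$-contraction of that ball into itself. Its fixed point $\Psi(z)$ is a uniform limit of holomorphic iterates and has the stated properties.
\end{proof}

Since $g$ is injective on $\S^m_+$, for real $z$ with $\|z\|_F<1/12$ the matrix $\Sigma'=\Sigma^{1/2}(I+\Psi(z))\Sigma^{1/2}$ is the only solution of $\Lambda_\Sigma(g(\Sigma')-g(\Sigma))=z$.

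\begin{cor}\label{cor:geom}
Let $\Sigma,\Sigma'\in\S^m_+$ and $\varrho=\varrho(\Sigma,\Sigma')$.
\begin{enumerate}
\item[(i)] If $\|g(\Sigma')-g(\Sigma)\|_\Sigma<1/12$, then $\varrho\le3\|g(\Sigma')-g(\Sigma)\|_\Sigma$.
\item[(ii)] $\|H\|_{\Sigma'}\le e^{3\varrho}\|H\|_\Sigma$ for all $H$, and $\|g(\Sigma')-g(\Sigma)\|_\Sigma\le\varrho e^{3\varrho}$.
\item[(iii)] For $t>0$ and $0<\epsilon\le1$, the set $\{\Sigma\in\cM:\varrho(\Sigma)\le t\}$ is covered by at most $(27e^{7t}/\epsilon)^d$ sets of $\varrho$-diameter at most $\epsilon$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) holds because $\varrho=\|\log(I+\Psi(z))\|_F\le\frac65\|\Psi(z)\|_F$.

For (ii), first let $\Sigma'=\Sigma^{1/2}(I+\delta)\Sigma^{1/2}$ with $\delta$ small. By the chain rule,
\[
\|H\|_{\Sigma'}=\big\|(I+\delta)^{-1/2}\big(D\Phi(\delta)^{-1}\Lambda_\Sigma H\big)(I+\delta)^{-1/2}\big\|_F\le\big(1+3\varrho+C\varrho^2\big)\|H\|_\Sigma ,
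\]
where we used \eqref{eq:DPhi} and $\|\delta\|_F\le\varrho+C\varrho^2$. Subdividing a geodesic gives the first inequality. Along a unit-speed geodesic $\Sigma_t$ starting at $\Sigma$, the derivative of $g(\Sigma_t)$ has $\|\cdot\|_{\Sigma_t}$-norm one. Its $\|\cdot\|_\Sigma$-norm is thus at most $e^{3t}$, and integration gives the second inequality.

For (iii), $g$ maps the set into a $\|\cdot\|_{\Sigma_0}$-ball of radius $te^{3t}$ in $\cL$. Take a maximal subset of the image that is $\epsilon e^{-3t}/13$-separated in this norm. By comparison of volumes it has at most $(1+26te^{6t}/\epsilon)^d$ elements. By (ii) and (i), every point of the set is within $\varrho$-distance $3\epsilon/13$ of the preimage of one of them.
\end{proof}

\section{Statistical analysis}\label{sec:stat}

We use the affine coordinate $z(\Sigma)=\Lambda_{\Sigma_0}(g(\Sigma)-g(\Sigma_0))$ on $\cM$. It takes values in the $d$-dimensional space $V=\Lambda_{\Sigma_0}\cL_0$. Let $P$ be the orthogonal projection onto $V$.

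\begin{thm}\label{th:main}
Let $g$ be operator monotone, $u\ge1$ and $n\ge C(d+u)$. With probability at least $1-3e^{-u}$, the likelihood has a unique global maximizer $\widehat\Sigma$ on $\cM$, and
\[
\KL(\Sigma_0,\widehat\Sigma)\le C\,\frac{d+u}n,\qquad \varrho(\widehat\Sigma)^2\le C\,\frac{d+u}n,\qquad \|z(\widehat\Sigma)-PW\|_F\le C\,\frac{d+u}n .
\]
\end{thm}

The statistic $PW$ is centred with covariance $\frac2n\id_V$, which is the inverse Fisher information for $z$. So the last bound is a finite-sample form of efficiency: the leading term has size $\sqrt{d/n}$ and the remainder has size $d/n$. The proof has a global step and a local step.

\subsection{Growth of the loss away from the truth}

\begin{prop}\label{prop:growth}
Let $0<r\le1$ and $n\ge C_rd$. With probability at least $1-e^{-c_rn}$,
\[
f(\Sigma)\ge c_r\,\varrho(\Sigma)\qquad\text{for all }\Sigma\in\cM\text{ with }\varrho(\Sigma)\ge r .
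\]
\end{prop}

\begin{proof}
Consider the shell $t\le\varrho(\Sigma)\le2t$ for some $t\ge r$, and put $w=\log\cosh(t/2)\ge c_rt$. The expected square root of the likelihood ratio is
\[
\E e^{-nf(\Sigma)/4}=\prod_i\cosh\big(\tfrac12\log r_i\big)^{-n/2}\le e^{-nw/2}.
\]
The inequality holds because $y\mapsto\log\cosh\sqrt y$ is concave and vanishes at zero, so it is subadditive. By Markov's inequality, $\P(f(\Sigma)\le w)\le e^{-nw/4}$ for each $\Sigma$ in the shell.

Along a unit-speed geodesic we have $\|\dot R\|_F\le\|R\|$, and the derivative of $2\KL$ is $\<R-I,R^{-1/2}\dot RR^{-1/2}\>$, which is at most $\|R-I\|_F$ in absolute value. Both bounds are at most $Ce^{Ct}$ within distance one of the shell. By Corollary~\ref{cor:geom}(iii), the image of the shell under $\Sigma\mapsto(2\KL(\Sigma_0,\Sigma),R-I)$ has type $(A,d)$ with $A=C_re^{Ct}$. We take $C_r$ large enough that $w\ge1/A$.

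By \eqref{eq:f} and Lemma~\ref{lem:chain}(ii), $f>w/2$ on the whole shell except with probability
\[
A^{Cd}e^{-nw/4}+A^{-n}\le2e^{-c_rnt},
\]
where we used $n\ge C_rd$. Summing over $t=2^kr$, $k\ge0$, completes the proof.
\end{proof}

\subsection{Local convexity}

By Lemma~\ref{lem:chart}, every $z\in V$ with $\|z\|_F<1/12$ corresponds to a point of $\cM$. We view $f$ as a function of $z$ on this ball.

\begin{prop}\label{prop:local}
There is an absolute constant $r_0\in(0,1/24]$ with the following property. Let $u\ge1$, $n\ge C(d+u)$ and $\nu=\sqrt{(d+u)/n}$. With probability at least $1-2e^{-u}$,
\[
\|\nabla f(0)\|_F\le C\nu,\qquad \|\nabla^2f(z)-\id_V\|\le\tfrac1{10}\quad\text{for all }z\in V\text{ with }\|z\|_F\le r_0 .
\]
On this event $f$ has a unique stationary point $\widehat z$ in that ball. It satisfies $\|\widehat z\|_F\le C\nu\le r_0/4$ and $\|\widehat z-PW\|_F\le C\nu^2$.
\end{prop}

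\begin{proof}
With $\Psi$ taken at $\Sigma_0$, we have
\[
R(z)=(I+\Psi(z))^{-1},\qquad k(z):=2\KL=\sum_{j\ge2}(-1)^j\big(1-\tfrac1j\big)\tr\Psi(z)^j .
\]
On the complex ball $\|z\|_F<1/12$, both functions are holomorphic, and $\|R(z)-I\|_F$ and $|k(z)|$ are bounded by absolute constants. By Cauchy's estimates, their derivatives of orders one to three are bounded by absolute constants on $\|z\|_F\le1/24$. Also $DR(0)=-\id$, $\nabla k(0)=0$ and $\nabla^2k(0)=\id$. Therefore $\nabla f(0)=-PW$, and for $h\in V$ with $\|h\|_F=1$,
\[
D^2f(z)[h,h]=1+O(\|z\|_F)+\<D^2R(z)[h,h],W\> .
\]
The matrices $D^2R(z)[h,h]$ are bounded and depend on $(z,h)\in V\times V$ in a $C$-Lipschitz way. So they form a set of type $(C,2d)$, with first coordinate $a=0$. Apply Lemma~\ref{lem:chain}(i) to this set and to the unit sphere of $V$. With probability at least $1-2e^{-u}$,
\[
\|PW\|_F\le C\nu,\qquad \|\nabla^2f(z)-\id_V\|\le C(\|z\|_F+\nu)\quad\text{for }\|z\|_F\le1/24 .
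\]
The last bound is at most $1/10$ for $\|z\|_F\le r_0$ if $r_0$ and $\nu$ are small. Strong convexity then gives a unique stationary point, and $\|\widehat z\|_F\le C\nu$. Integrating the Hessian from $0$ to $\widehat z$ yields $0=-PW+\widehat z+O(\nu^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Use Proposition~\ref{prop:local}, and Proposition~\ref{prop:growth} with $r=r_0/3$. By Corollary~\ref{cor:geom}(ii), $\varrho(\Sigma)\le r$ implies $\|z(\Sigma)\|_F\le r_0$. So $f>0=f(\Sigma_0)$ outside the ball $\|z\|_F\le r_0$, and $\widehat z$ is the unique global minimizer. The bounds follow from Proposition~\ref{prop:local}, from $k(z)\le C\|z\|_F^2$, and from Corollary~\ref{cor:geom}(i).
\end{proof}

\subsection{Links that are not operator monotone}

The next result shows that among power links the hypothesis of Theorem~\ref{th:main} cannot be weakened. It applies in particular to example (D).

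\begin{thm}\label{th:converse}
Let $g(x)=\operatorname{sign}(p)x^p$ with $|p|>1$. For every $n$ there are an $m$ and an affine space $\cL\subseteq\S^m$ of dimension at most two such that every estimator $\widetilde\Sigma$ based on $n$ observations satisfies
\[
\sup_{\Sigma_0\in\cM}\P\big(\KL(\Sigma_0,\widetilde\Sigma)\ge c/p^2\big)\ge\tfrac12 .
\]
\end{thm}

The proof is in Appendix~\ref{app:converse}. It constructs a two-dimensional model with arbitrarily many points at mutual distances of constant order, which Corollary~\ref{cor:geom}(iii) rules out for operator monotone links.

\section{Linear covariance models}\label{sec:linear}

In this section $g(x)=x$, so $\cM=\cL\cap\S^m_+$. We show that multimodality of the likelihood is a small-sample effect, and that the relevant comparison is between $n$ and $d$.

\begin{thm}\label{th:unimodal}
Let $\cM$ be a linear covariance model of dimension $d$, and let $n\ge Cd$. With probability at least $1-e^{-cn}$, the likelihood has exactly one stationary point in $\cM$. This point is the global maximizer.
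\end{thm}

\begin{ex}[B]
The order of the threshold is optimal; see \cite{DFKP} for related examples. Take $m=d\ge2$ and
\[
\Sigma=\begin{bmatrix}t&b^\top\\ b&I_{d-1}\end{bmatrix},\qquad t>\|b\|^2 .
\]
If $n<d$, then almost surely some $b$ gives an exact regression of the first coordinate on the others. The likelihood tends to infinity as $t\downarrow\|b\|^2$, so the MLE does not exist.
\end{ex}

A congruence maps linear covariance models to linear covariance models, so we may assume that $\Sigma_0=I$. Then $\Sigma=I+H$ with $H=z(\Sigma)\in V$, and $R=(I+H)^{-1}$. Since $RH=I-R$, the derivative of $f$ along the ray from the truth is
\begin{equation}\label{eq:radial}
Z(\Sigma):=Df(\Sigma)[\Sigma-\Sigma_0]=\|R-I\|_F^2+\<R^2-R,W\> .
\end{equation}
The first term is positive, so the population loss increases along every such ray. We must show that the second term never cancels it away from $\Sigma_0$.

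Corollary~\ref{cor:geom} is not enough for this, because $\|R-I\|_F$ stays bounded when an eigenvalue of $\Sigma$ tends to infinity. A bound in terms of the degree of the variety of inverses would depend on $m$. The next lemma avoids both problems.

\begin{lem}\label{lem:cover}
Let $t>0$ and $0<\epsilon\le1$. Let $H_1,\dots,H_N\in V$ satisfy $I+H_a\succ0$, and put $R_a=(I+H_a)^{-1}$. If $\|R_a-I\|_F\le t$ for all $a$ and $\|R_a-R_b\|_F\ge\epsilon$ for $a\ne b$, then
\[
N\le\big(C(1+t)/\epsilon\big)^{Cd}.
\]
\end{lem}

\begin{proof}
\emph{Step 1: separated inverses give a small determinant.} Take two of the matrices, $H$ and $H'$, with inverses $R$ and $R'$ as in the statement. Put $E=(I+H^2)^{-1/2}$, define $E'$ likewise, and let
\[
A_1=E(I+HH')E',\qquad A_2=E(H-H')E'.
\]
Expanding the products gives $A_1^\top A_1+A_2^\top A_2=I$. Hence $(\det A_1)^2\le\exp(-\|A_2\|_F^2)$. Moreover,
\[
R'-R=R(H-H')R'=(RE^{-1})A_2(E'^{-1}R').
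\]
The eigenvalues of $RE^{-1}$ are $(r_i^2+(1-r_i)^2)^{1/2}\le1+2t$, and the same bound holds for $E'^{-1}R'$. So with $\gamma=\epsilon/(1+2t)^2$ we have $\|A_2\|_F\ge\gamma$ and $|\det A_1|\le e^{-\gamma^2/2}$.

\emph{Step 2: nearly orthogonal vectors.} Let $v(H)=(1,H,\wedge^2H,\dots,\wedge^mH)$ collect all minors of $H$. Then $\<v(H),v(H')\>=\det(I+HH')$. Put $\lambda=\log(4N)$ and $k=\lceil2\lambda/\gamma^2\rceil$, and consider the unit vectors
\[
y(H)=v(H)^{\otimes k}/\|v(H)\|^k .
\]
We have $\<y(H),y(H')\>=(\det A_1)^k$. By Step 1, $|\<y(H_a),y(H_b)\>|\le1/(4N)$ for $a\neq b$.

\emph{Step 3: truncation to low degree.} Split $y(H)$ into orthogonal components $y_j(H)$, according to the degree $j$ of the corresponding coordinates of $v(H)^{\otimes k}$ as homogeneous polynomials in $H$. The eigenvalues $h_i$ of $H$ satisfy
\[
\frac{h_i^2}{1+h_i^2}=\frac{(1-r_i)^2}{r_i^2+(1-r_i)^2}\le2(1-r_i)^2 .
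\]
Consequently, for each of the given matrices,
\[
\sum_je^j\|y_j(H)\|^2=\prod_i\Big(\frac{1+eh_i^2}{1+h_i^2}\Big)^k\le e^{4kt^2}.
\]
With $J=\lceil4kt^2+\lambda\rceil$, the components of degree above $J$ have total squared norm at most $1/(4N)$. Delete them. The Gram matrix of the $N$ truncated vectors has diagonal entries at least $3/4$ and off-diagonal entries at most $1/(2N)$ in absolute value. So these vectors are linearly independent.

Up to scalar factors, they are values of one polynomial map of degree at most $J$ on the $d$-dimensional space $V$. They lie in the span of its coefficients, and therefore
\[
N\le\binom{J+d}{d}\le\big(e(1+J/d)\big)^d .
\]
Now $J\le K\lambda$ with $K=C(1+t)^6/\epsilon^2$. Thus $x=\lambda/d$ satisfies $x\le3+\log(1+Kx)\le4+\log K+x/2$. It follows that $N\le e^{xd}\le(e^8K^2)^d$.
\end{proof}

\begin{prop}\label{prop:radial}
Let $0<r\le1$ and $n\ge C_rd$. With probability at least $1-e^{-c_rn}$,
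\[
Z(\Sigma)\ge c_r\|R-I\|_F\qquad\text{for all }\Sigma\in\cM\text{ with }\|R-I\|_F\ge r .
\]
\end{prop}

\begin{proof}
Fix $t\ge r$ and a point $\Sigma$ in the shell $t\le\|R-I\|_F\le2t$. By \eqref{eq:radial}, $Z(\Sigma)$ is distributed as $\sum_i(r_i-1)(r_i\chi_i-1)$, where the $n\chi_i$ are independent $\chi^2_n$ variables. Put
\[
\theta=\frac1{8(1+2t)},\qquad a_i=\theta(r_i-1),\qquad b_i=\theta(r_i-1)^2 .
\]
Then $|a_i|\le1/8$ and $a_ir_i=a_i+b_i$, so
\[
\E e^{-n\theta Z/2}=\prod_i\Big(\frac{e^{a_i}}{1+a_i+b_i}\Big)^{n/2}.
\]
We have $a_i^2\le\min\{b_i/8,1/64\}\le\frac14\log(1+b_i)$. Using the concavity of the logarithm,
\[
\log(1+a_i+b_i)-a_i\ \ge\ -a_i^2+\log\big(1+\tfrac89b_i\big)\ \ge\ \tfrac12\log(1+b_i).
\]
Since $\prod_i(1+b_i)\ge1+\theta t^2$, we obtain $\E e^{-n\theta Z/2}\le e^{-ny/4}$, where $y=\log(1+\theta t^2)\ge c_r\log(2+t)$. Let $w=y/(4\theta)$, so that $w\ge c_rt$. Markov's inequality gives
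\[
\P(Z(\Sigma)\le w)\le e^{-ny/8}\le(2+t)^{-c_rn}.
\]

The map $R\mapsto(\|R-I\|_F^2,R^2-R)$ is $C(1+t)$-Lipschitz on the shell. By Lemma~\ref{lem:cover}, its image has type $(A,Cd)$ with $A=C_r(1+t)^2$, and we may assume $w\ge1/A$. By Lemma~\ref{lem:chain}(ii), $Z>w/2$ on the whole shell except with probability
\[
A^{Cd}(2+t)^{-c_rn}+A^{-n}.
\]
For $n\ge C_rd$ this is at most $2(2+t)^{-c_rn}$, with a smaller $c_r$. It remains to sum over $t=2^kr$, $k\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unimodal}]
Use Theorem~\ref{th:main} and Proposition~\ref{prop:local} with $u=cn$, and Proposition~\ref{prop:radial} with $r=r_0/2$. A stationary point has $Z=0$, and hence $\|R-I\|_F<r$. Then $\|z\|_F=\|R^{-1}-I\|_F\le2r=r_0$. The only stationary point in this ball is the MLE.
\end{proof}

\begin{rem}
The result extends to convex constraints, such as nonnegative variance components or branch lengths. Let $\mathcal C\subseteq\cL$ be closed and convex with $\Sigma_0\in\mathcal C$. On the same event, the constrained MLE exists by Proposition~\ref{prop:growth}. Every point that satisfies the first-order optimality condition on $\mathcal C$ has $Z\le0$. It therefore lies in the ball where $f$ is strictly convex, and so there is only one such point.
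\end{rem}

\section{Numerical optimization}\label{sec:num}

We count arithmetic operations on real numbers, spectral decompositions, and evaluations of $g$, $g'$ and $g^{-1}$ at scalars. Each iteration below uses a number of these that is polynomial in $m$.

\subsection{Fisher scoring for linear covariance models}

Let $g(x)=x$. At a point $\Sigma\in\cM$, put $\widetilde S=\Sigma^{-1/2}S_n\Sigma^{-1/2}$, and let $G$ be the orthogonal projection of $\widetilde S-I$ onto $\Sigma^{-1/2}\cL_0\Sigma^{-1/2}$. We iterate
\begin{equation}\label{eq:scoring}
\Sigma\ \longmapsto\ \Sigma^{1/2}(I+\alpha G)\Sigma^{1/2},\qquad \alpha=\frac1{4\max\{1,\|\widetilde S\|,\|G\|_F\}} .
\end{equation}
The choice $\alpha=1$ would give the scoring method of \cite{And73}.

\begin{thm}\label{th:scoring}
Let $n\ge Cd$. With probability at least $1-e^{-cn}$, the following holds for every starting point $\Sigma_1\in\cM$ and every $0<\epsilon<1$. Put $E=1+f(\Sigma_1)-f(\widehat\Sigma)$. Then \eqref{eq:scoring} reaches $f-f(\widehat\Sigma)\le\epsilon$ within
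\[
CmE\big(E+\log(1/\epsilon)\big)
\]
iterations. If $\cL$ is a linear space and $\Sigma_1$ is first replaced by its positive multiple of highest likelihood, then $E\le C+m\log\kappa$, where $\kappa$ is the ratio of the extreme eigenvalues of $\Sigma_0^{-1}\Sigma_1$.
\end{thm}

\begin{proof}
Work on the events used for Theorem~\ref{th:unimodal}, together with $\tr(I+W)\le2m$. The iterates stay in $\cM$ because $\alpha\|G\|\le1/4$. We have $(I+\alpha G)^{-1}=I-\alpha G+\alpha^2G(I+\alpha G)^{-1}G$ and $\log\det(I+\alpha G)\le\alpha\tr G$. So one step changes $f$ by at most
\[
-\alpha\|G\|_F^2+\tfrac43\alpha^2\|\widetilde S\|\,\|G\|_F^2\le-\tfrac23\alpha\|G\|_F^2 .
\]

The quantity $\|G\|_F$ is the dual norm of $Df(\Sigma)$ on $\cL_0$ with respect to $\|\cdot\|_\Sigma$, and $\|\Sigma-\Sigma_0\|_\Sigma=\|R-I\|_F$. If $\|R-I\|_F\ge r_0/2$, Proposition~\ref{prop:radial} gives $\|G\|_F\ge c$. Otherwise strong convexity and Corollary~\ref{cor:geom}(ii) give $\|G\|_F^2\ge c(f-f(\widehat\Sigma))$. In both cases,
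\[
\|G\|_F^2\ge c\min\{1,f-f(\widehat\Sigma)\}.
\]

All iterates have $f\le E$, so $\varrho\le CE$ by Proposition~\ref{prop:growth}. Therefore
\[
\tr\widetilde S=f+\tr(I+W)+\log\det R\le E+2m+\sqrt m\,\varrho\le CmE .
\]
Since $\|G\|_F\le\tr\widetilde S+\sqrt m$, we get $\alpha\ge c/(mE)$, and the iteration count follows.

For the last claim, some multiple of $\Sigma_1$ lies between $\Sigma_0$ and $\kappa\Sigma_0$, and there $f\le m\log\kappa$. Also $f(\widehat\Sigma)\ge-C$ by Proposition~\ref{prop:local}.
\end{proof}

\subsection{Cutting planes for other links}

For the logarithm, local search can fail however large the sample is.

\begin{ex}[C]
Let $m=2$, $d=1$, and
\[
\log\Sigma_\theta=\begin{bmatrix}(1-\theta)b&\theta\\ \theta&-(1-\theta)b\end{bmatrix},
\]
with true value $\theta=0$. With $\rho=((1-\theta)^2b^2+\theta^2)^{1/2}$,
\[
1+\KL(\Sigma_0,\Sigma_\theta)=\cosh\rho\,\cosh b-\frac{(1-\theta)b}{\rho}\sinh\rho\,\sinh b .
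\]
For large $b$ this is of order $e^{3b/2}/b^2$ at $\theta=1/2$ and of order $e^b$ at $\theta=1$. It tends to infinity with $\theta$. So it has a local minimum in $\theta>1/2$ that is not global. By the law of large numbers, the same is true of $f$ with probability tending to one as $n\to\infty$.
\end{ex}

We therefore replace the gradient of the likelihood by a different direction. Suppose we know a number $\kappa\ge2$ such that the spectrum of $\Sigma_0$ lies in $[2/\kappa,\kappa/2]$. Define
\[
\Gamma=\sup_{\sigma,\tau\in[1/\kappa,\kappa]}\frac{\tau\,g[\sigma,\tau]}{\sigma\,g'(\sigma)}\ \ge1 .
\]
For the logarithm the ratio equals $x\log x/(x-1)$ with $x=\tau/\sigma$, so $\Gamma\le1+2\log\kappa$. For $g(x)=-x^{-b}$ with $0<b\le1$ it equals $(1-x^{-b})/(b(1-x^{-1}))$, so $\Gamma\le1/b$.

\begin{thm}\label{th:cut}
Let $g$ be operator monotone and $n\ge Cd\,\Gamma\log\kappa$. There is a deterministic algorithm with the following property. With probability at least $1-e^{-cn/\Gamma}$, the MLE $\widehat\Sigma$ exists and is unique, and for every $0<\epsilon<1$ the algorithm returns $\Sigma\in\cM$ with $\varrho(\Sigma,\widehat\Sigma)\le\epsilon$ after
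\[
O\big(d^2\log(m\kappa)+\log(1/\epsilon)\big)
\]
iterations. In particular, $n\ge Cd\log^2\kappa$ suffices for the matrix logarithm.
\end{thm}

Rescale $g$ and $\cL$ so that $g'(1)=1$, and put $j(x)=1/(x^2g'(x))$. By \eqref{eq:dd}, $g'$ is nonincreasing, $x^2g'(x)$ is nondecreasing, and $|g''(x)|\le2g'(x)/x$. Hence on $[1/\kappa,\kappa]$,
\begin{equation}\label{eq:crude}
g',\ g[\cdot,\cdot],\ j\ \in[\kappa^{-2},\kappa^2],\qquad |j'|\le4\kappa^3 .
\end{equation}
Let $\cM_\kappa$ be the set of $\Sigma\in\cM$ with spectrum in $[1/\kappa,\kappa]$. Write $L=g(\Sigma)$, $L_0=g(\Sigma_0)$ and $\sym A=(A+A^\top)/2$. Our direction is
\[
\xi(\Sigma)=\text{the orthogonal projection of }\sym\big(j(\Sigma)(\Sigma-S_n)\big)\text{ onto }\cL_0 .
\]
For the logarithm it is the projection of $I-\sym(\Sigma^{-1}S_n)$. In general $\<\xi(\Sigma),L-L_0\>=a+\<B,W\>$, where
\[
a=\tr\big(j(\Sigma)(\Sigma-\Sigma_0)(L-L_0)\big),\qquad B=-\sym\big(\Sigma_0^{1/2}(L-L_0)j(\Sigma)\Sigma_0^{1/2}\big).
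\]

\begin{prop}\label{prop:cut}
Let $0<r\le1$ and $n\ge C_rd\,\Gamma\log\kappa$. With probability at least $1-e^{-c_rn/\Gamma}$, every $\Sigma\in\cM_\kappa$ satisfies
\[
\|R-I\|_F\le3r\qquad\text{or}\qquad\<\xi(\Sigma),L-L_0\>\ge r^2/4 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the signal.} Let $(\sigma_i,e_i)$ and $(\tau_k,u_k)$ be orthonormal eigensystems of $\Sigma$ and $\Sigma_0$, and put $o_{ik}=e_i^\top u_k$. For every scalar function $h$,
\begin{equation}\label{eq:overlap}
e_i^\top\big(h(\Sigma)-h(\Sigma_0)\big)u_k=\big(h(\sigma_i)-h(\tau_k)\big)o_{ik}.
\end{equation}
As in the proof of Klein's inequality, this writes $a$ as a sum of nonnegative terms:
\[
a=\sum_{i,k}\varphi_{ik}\,o_{ik}^2,\qquad \varphi_{ik}=j(\sigma_i)\,g[\sigma_i,\tau_k]\,(\sigma_i-\tau_k)^2 .
\]
By \eqref{eq:dd}, $g[\sigma,\tau]\ge g'(\sigma)\min\{1,\sigma/\tau\}$. With $x=\tau_k/\sigma_i$ we obtain
\[
\varphi_{ik}\ge(1-x)^2\min\{1,1/x\}\ge(1-\sqrt x)^2 .
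\]
The matrix $Y=\Sigma^{-1/2}\Sigma_0^{1/2}$ satisfies $e_i^\top(Y-I)u_k=(\sqrt x-1)o_{ik}$. Hence $\|Y-I\|_F^2\le a$. Since $R=Y^\top Y$, the inequality $a\le r^2$ implies $\|R-I\|_F\le3r$. So it suffices to treat $a\ge r^2$.

\emph{Step 2: the noise.} We have $B=-\sym(Y_1Y)$ with $Y_1=\Sigma_0^{1/2}(L-L_0)j(\Sigma)\Sigma^{1/2}$. By \eqref{eq:overlap},
\[
\|Y_1\|_F^2=\sum_{i,k}\frac{\tau_k\,g[\sigma_i,\tau_k]}{\sigma_i\,g'(\sigma_i)}\,\varphi_{ik}\,o_{ik}^2\le\Gamma a .
\]
Therefore $\|B\|_F\le\sqrt{\Gamma a}\,\min\{1+\sqrt a,\kappa\}$.

Fix $t\ge r^2$ and put $s=\max\{1,\sqrt t/\kappa\}$. On the shell $t\le a\le2t$ we have $a\ge c_rs\,\Gamma^{-1/2}\|B\|_F$. Applying \eqref{eq:tail} with $u$ a small multiple of $ns/\Gamma$ gives, at each point of the shell,
\[
\P\big(a+\<B,W\>\le t/2\big)\le2e^{-c_rns/\Gamma}.
\]

\emph{Step 3: uniformity.} By \eqref{eq:crude} and \eqref{eq:overlap}, $\|L-L_0\|_F^2\le\kappa^4a$. So $g$ maps the shell into a ball of radius $\kappa^2\sqrt{2t}$ in $\cL$. Identity \eqref{eq:overlap} holds for any two symmetric matrices, and shows that a Lipschitz scalar function defines a matrix function with the same Lipschitz constant in Frobenius norm. By \eqref{eq:crude}, the map $L\mapsto(a,B)$ is thus $(C\kappa(1+t))^C$-Lipschitz on the shell.

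Its image has type $(A,d)$ with $A=C_r(\kappa(1+t))^C$. We may assume $t/2\ge1/A$, and we have $\log A\le C_r(\log\kappa+s)$. By Lemma~\ref{lem:chain}(ii) and the assumption on $n$, the inequality $a+\<B,W\>>t/4$ holds on the whole shell except with probability $2e^{-c_rns/\Gamma}+A^{-n}$.

Now sum over $t=2^kr^2$, $k\ge0$. At most $C_r\log\kappa$ shells have $s=1$, and on the others $s$ grows geometrically. The total is at most $e^{-c_rn/\Gamma}$ after decreasing $c_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cut}]
Put $r_1=r_0/12$, and let $r$ be a small absolute constant, fixed below. Work on the events of Proposition~\ref{prop:cut}, of Theorem~\ref{th:main} and Proposition~\ref{prop:local} with $u=cn$, and of Proposition~\ref{prop:growth} with radius $r_1$. Assume also that $\tr(I+W)\le2m$. Then \eqref{eq:crude} gives $\|\xi(\Sigma)\|_F\le3\kappa^3m$ on $\cM_\kappa$.

\emph{First phase.} Run the central-cut ellipsoid method in $\cL$. Start from the ball of radius $2\sqrt m\,\kappa^3$ around the projection of $g(1)I$ onto $\cL$. At the current centre $L$, proceed as follows.
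\begin{itemize}
\item If $L$ has an eigenvalue outside $[g(1/\kappa),g(\kappa)]$, with eigenvector $v$, cut with the functional $L'\mapsto v^\top L'v$ and keep the side that contains this interval.
\item Otherwise record $\Sigma=g^{-1}(L)\in\cM_\kappa$, and keep the half-space $\{L':\<\xi(\Sigma),L'-L\>\le0\}$. If $\xi(\Sigma)=0$, end the phase.
\end{itemize}
Suppose that no recorded point has $\|R-I\|_F\le3r$. By \eqref{eq:crude} and Proposition~\ref{prop:cut}, the initial ball and all retained half-spaces then contain the ball in $\cL$ of radius $r^2/(12\kappa^3m)$ around $L_0$. Each cut multiplies the volume of the ellipsoid by at most $e^{-1/(2d+2)}$ \cite[Chapter 3]{GLS}. This is impossible after $Cd^2\log(m\kappa)$ cuts, and we end the phase at that time.

So some recorded point has $\|R-I\|_F\le3r$. By Corollary~\ref{cor:geom}(ii) and Proposition~\ref{prop:local}, it has $f\le Cr$. Choose $r$ so small that $Cr<c_{r_1}r_1$, with $c_{r_1}$ from Proposition~\ref{prop:growth}. The recorded point $\Sigma_1$ of highest likelihood then satisfies $\varrho(\Sigma_1)<r_1$, and so $\|z(\Sigma_1)\|_F\le r_0/4$.

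\emph{Second phase.} Starting from $g(\Sigma_1)$, take gradient steps of unit length multiplier for $f$ on $\cL$, with respect to the fixed inner product of the norm $\|\cdot\|_{\Sigma_1}$. In the coordinate $z$ this is the iteration
\[
z\longmapsto z-\mathcal I^{-1}\nabla f(z),
\]
where the eigenvalues of $\mathcal I$ lie in $[e^{-6r_1},e^{6r_1}]\subset[0.97,1.03]$ by Corollary~\ref{cor:geom}(ii). By Proposition~\ref{prop:local}, the derivative of this map has norm at most $1/4$ on the ball $\|z\|_F\le r_0$. The map fixes $\widehat z$, and $\|\widehat z\|_F\le r_0/4$. Hence the iterates stay in the ball, and their distance to $\widehat z$ shrinks by a factor of four at each step. By Corollary~\ref{cor:geom}, the distance $\varrho$ to $\widehat\Sigma$ is at most $C4^{-k}$ after $k$ steps.
\end{proof}

\section{Discussion}\label{sec:disc}

For the three classical links, the MLE is accurate and computable with a sample size proportional to the number of parameters, up to two logarithms in the case of $\log\Sigma$. We close with the limits of these results.

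\medskip
\noindent\textit{Computation for the remaining links.} Theorem~\ref{th:main} holds for every operator monotone link with $n\ge Cd$. The factor $\Gamma$ in Theorem~\ref{th:cut}, however, is polynomial in $\kappa$ for $\Sigma^p$ with $0<p<1$ and for $\Sigma-\Sigma^{-1}$. We do not know a polynomial-time algorithm at $n\ge Cd$ for these links, or for the logarithm.

\medskip
\noindent\textit{Fewer observations than parameters.} The threshold $n\asymp d$ is optimal over the class of linear covariance models, but particular models need less. Variance components, for example, are often fitted to one long observation. Identity \eqref{eq:radial} still holds there, and the question is which property of the model should replace $n$.

\medskip
\noindent\textit{Other distributions.} We assumed Gaussian data and a correctly specified model. Corollary~\ref{cor:geom} and Lemma~\ref{lem:cover} are deterministic. An extension to other distributions would need substitutes for \eqref{eq:tail} and for the two moment generating functions in Propositions~\ref{prop:growth} and~\ref{prop:radial}.

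\appendix

\section{Proof from Section~\ref{sec:defs}}\label{app:chain}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Fix $0<\epsilon\le1$. For $k\ge0$ choose a $2^{-k}\epsilon$-net $T_k\subseteq T$ with at most $(2^kA/\epsilon)^D$ points. Apply \eqref{eq:tail} to the difference of each pair in $T_k\times T_{k+1}$, at the level
\[
u_k=u+2D\log(2^{k+1}A/\epsilon)+k+2 .
\]
All these bounds hold except with probability $\frac12e^{-u}$. We have $u_k\le C(k+1)(u+D\log(A/\epsilon))$, and $\eta(xv)\le x\,\eta(v)$ for $x\ge1$. Summing along the chain of nearest net points shows that every $(a,B)\in T$ and its nearest point $(a_0,B_0)\in T_0$ satisfy
\begin{equation}\label{eq:osc}
|\<B-B_0,W\>|\le\sum_{k\ge0}2^{2-k}\epsilon\,\eta(u_k)\le C\epsilon\,\eta\big(u+D\log(A/\epsilon)\big).
\end{equation}

For (i), take $\epsilon=1$ and apply \eqref{eq:tail} also to the points of $T_0$, at the level $u+D\log A+2$.

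For (ii), take $\epsilon=A^{-K}$ and $u=n\log A$. Since $n\ge D$, \eqref{eq:osc} gives
\[
|a-a_0|+|\<B-B_0,W\>|\le C(K+2)A^{-K}\log A .
\]
As $A\ge2$, this is at most $1/(4A)\le w/4$ for a large absolute constant $K$. Finally, all points of $T_0$ satisfy $a_0+\<B_0,W\>>w$ except with probability $A^{(K+1)D}\pi$.
\end{proof}

\section{Proof from Section~\ref{sec:stat}}\label{app:converse}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Put $q=1/p$, so that $0<|q|<1$. Let $N\ge4e^{2n}$, let $\theta_1,\dots,\theta_N$ be distinct points on the unit circle in $\R^2$, and let $0<\gamma<1/2$.

\emph{Step 1: interpolation.} We claim that the convex cone generated by $\pm(1,\dots,1)$ and the vectors
\[
\Big(-\frac1{1+u^\top\theta_i}\Big)_{i\le N},\qquad \|u\|=\gamma,
\]
is all of $\R^N$. If not, there is $y\ne0$ with $\sum_iy_i=0$ and $\sum_iy_i/(1+u^\top\theta_i)\ge0$ for all such $u$. The average of the last sum over the circle $\|u\|=\gamma$ is a multiple of $\sum_iy_i$, so the sum vanishes identically. All Fourier coefficients of $(1+\gamma\cos x)^{-1}$ are nonzero. Hence all Fourier coefficients of the signed measure with mass $y_i$ at $\theta_i$ vanish, which contradicts $y\ne0$.

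By Carath\'eodory's theorem, there are numbers $c_k,b_{kl}$ and vectors $u_{kl}$ of norm $\gamma$ such that
\[
c_k-\sum_{l=1}^N\frac{b_{kl}^2}{1+u_{kl}^\top\theta_i}=1+\mathbf 1\{i=k\}\qquad\text{for all }i,k\le N .
\]

\emph{Step 2: the model.} Let $D(\theta)$ be the $N^2\times N^2$ diagonal matrix with entries $1+u_{kl}^\top\theta$. Let $B$ be the $N^2\times N$ matrix with entry $b_{kl}$ in position $((k,l),k)$ and zeros elsewhere, and let $\Delta=\diag(c_k)$. Define
\[
L_\epsilon(\theta)=\begin{bmatrix}D(\theta)&\epsilon B\\ \epsilon B^\top&\epsilon^2\Delta\end{bmatrix},\qquad \cL=\{\operatorname{sign}(p)L_\epsilon(\theta):\theta\in\R^2\}.
\]
By Step 1, $Q_i:=\Delta-B^\top D(\theta_i)^{-1}B=I+e_ie_i^\top$, where $e_i$ is the $i$th standard basis vector. So $L_\epsilon(\theta_i)\succ0$, and $\Sigma_i=L_\epsilon(\theta_i)^q$ belongs to $\cM$.

As $\epsilon\to0$, the matrix $L_\epsilon(\theta_i)$ tends to $\diag(D(\theta_i),0)$. The invariant subspace of its $N$ small eigenvalues is the graph of $-\epsilon D(\theta_i)^{-1}B+O(\epsilon^2)$. Hence, for an orthogonal matrix $U=I+O(\epsilon)$,
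\[
L_\epsilon(\theta_i)=U\diag\big(D(\theta_i)+o(1),\ \epsilon^2(Q_i+o(1))\big)U^\top .
\]
Let $T=\diag(I,\epsilon^{-q}I)$. The off-diagonal blocks of $TUT^{-1}$ are $O(\epsilon^{1-|q|})$, so $TUT^{-1}\to I$. This is where $|p|>1$ is used. It follows that
\[
T\Sigma_iT\longrightarrow\diag\big(D(\theta_i)^q,\ I+(2^q-1)e_ie_i^\top\big).
\]

\emph{Step 3: testing.} Both $\varrho$ and $\KL$ are invariant under congruence. Let $\epsilon\to0$ and then $\gamma\to0$. For $i\ne k$,
\[
\varrho(\Sigma_i,\Sigma_k)\to\sqrt2\,|q|\log2,\qquad \KL(\Sigma_i,\Sigma_k)\to\tfrac12(2^q+2^{-q}-2)\le\tfrac14 .
\]
So we can fix $\gamma$ and $\epsilon$ such that $\varrho(\Sigma_i,\Sigma_k)\ge|q|/2$ and $\KL(\Sigma_i,\Sigma_k)\le1$ for all $i\ne k$.

The inequality $e^x-1-x\ge c\min\{x^2,1\}$ gives $\KL\ge c\min\{\varrho^2,1\}$. Thus, for a small enough $c$, an estimator with $\KL(\Sigma_i,\widetilde\Sigma)<cq^2$ has $\varrho(\Sigma_i,\widetilde\Sigma)<|q|/4$ and identifies $i$. By Fano's inequality, for some $i$ this fails with probability at least $1-(n+\log2)/\log N\ge1/2$.
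\end{proof}

\end{document}
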